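\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The quintic NLS on $\T$]{A short proof of global well--posedness for the quintic nonlinear Schr\"odinger equation on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dodson's theorem that the defocusing quintic NLS on $\T$ is globally well--posed in $H^{s}(\T)$ for $s > 1/3$. A single Morawetz identity on the circle takes the place of the long time Strichartz estimates.
\end{abstract}

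\maketitle

\section{Introduction}
The subject of this paper is the defocusing periodic problem
\begin{equation}\label{nls}
i \partial_{t} u + \partial_{xx} u = F(u) := |u|^{4} u, \qquad u(0) = \phi \in H^{s}(\T).
\end{equation}
We take $\T = \R / 2\pi \Z$. Any other period, such as that of $\R/\Z$, reduces to this one by the scaling $u \mapsto \lambda^{-1/2} u(t/\lambda^{2}, x/\lambda)$. The scaling preserves the $L^{2}$ norm, so the equation is mass--critical.\medskip

Smooth solutions conserve $\| u \|_{L^{2}}$ and the energy
\begin{equation}\label{energy}
E(u) = \int_{\T} \Big( |u_{x}|^{2} + \frac{1}{3} |u|^{6} \Big) dx.
\end{equation}
These control $\| u \|_{L^{\infty}}$, and $\| F(u) \|_{H^{s}} \lesssim \| u \|_{L^{\infty}}^{4} \| u \|_{H^{s}}$. It is therefore classical that \eqref{nls} is globally well--posed for $s \geq 1$, and that smooth data give smooth global solutions. Local well--posedness holds for every $s > 0$ \cite{Bou93}. On the line the equation is globally well--posed in $L^{2}$ \cite{Dod16}. On the circle, the best result for large data that we know of is the following theorem of Dodson \cite{Dod26}.

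\begin{theorem}\label{main}
For every $s > \frac{1}{3}$, the problem \eqref{nls} is globally well--posed in $H^{s}(\T)$.
\end{theorem}

Global solutions below the energy space were obtained in \cite{Bou04}, then for $s > \frac{4}{9}$ in \cite{DPST07} and for $s > \frac{2}{5}$ in \cite{LWX11}. For small mass, the ranges $s > \frac{1}{3}$, $s > \frac{131}{624}$ and $s > 0$ are due to \cite{Sch24}, \cite{McC23} and \cite{SY26}, respectively. All of these papers use the $I$--method of \cite{CKSTT02}. The proof in \cite{Dod26} rests on long time Strichartz estimates in $U^{p}_{\Delta}$ spaces on a rescaled torus. They are derived by induction on frequency from a family of frequency localized bilinear Morawetz estimates, and then combined with the resonant decomposition of \cite{LWX11}.\medskip

We prove Theorem \ref{main} without long time Strichartz estimates, induction on frequency, rescaling, or atomic spaces. For $\frac{1}{3} < s < 1$ and dyadic $N \geq 2$, put
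\begin{equation}\label{HN}
m_{N}(k) = \min(|k|, N), \qquad H_{N}(u) = \| m_{N} \hat{u} \|_{\ell^{2}}^{2} + \frac{1}{3} \| u \|_{L^{6}}^{6}, \qquad K = N^{1 - s}.
\end{equation}
Initially $H_{N} \lesssim K^{2}$, and we must show that $H_{N}$ changes by much less than $K^{2}$ in unit time.

The first step is the bound $\int_{0}^{1} \| u \|_{L^{\infty}}^{4} dt \leq N$, which comes from the interaction Morawetz identity for the low frequency part of $u$. It lets us cut $[0,1]$ into at most $2N$ intervals of length at most $1/N$, on each of which the potential $|u|^{4}$ has norm at most one in $L^{1}_{t} L^{\infty}_{x}$. On such an interval each Fourier coefficient of $u$ is a free oscillation times a function of controlled variation, however large the mass is. The second step bounds the change of a corrected $H_{N}$ on one interval by $K^{5} N^{-3+}$, using one pointwise inequality for the symbol and two counting estimates. The total change is $K^{5} N^{-2+}$, which is small compared to $K^{2}$ when $s > \frac{1}{3}$.\medskip

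Most of the ingredients have earlier sources. Interaction Morawetz estimates originate in \cite{CKSTT04}, and the one dimensional identity is that of \cite{CGT09} and \cite{PV09}; bilinear versions were brought to the torus in \cite{Dod26}. In Euclidean space such estimates were used to count the time intervals of the $I$--method in \cite{FG07}, \cite{DPST08} and \cite{CR08}. Correcting only the nonresonant part of the energy increment follows \cite{Bou04}, \cite{CKSTT08} and \cite{LWX11}. The closest argument is the small mass proof of Schippa \cite{Sch24}, which works on the same time scale $1/N$, taken from \cite{BGT04}, with an increment of the same size per interval. The main point here is that the Morawetz identity makes this time scale available on average for large mass. We use no result of these papers. Besides the Sobolev and Bernstein inequalities, we need only the following.

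\begin{theorem}[Bourgain \cite{Bou93}]\label{bourgain}
\textup{(a)} If $\eta > 0$, $L \geq 1$, and $\hat{\phi}$ is supported in $[-L, L]$, then
\begin{equation}\label{str}
\| e^{it \partial_{xx}} \phi \|_{L^{6}([0, 2\pi] \times \T)} \lesssim_{\eta} L^{\eta} \| \phi \|_{L^{2}}.
\end{equation}
\textup{(b)} For $s > 0$ and $A < \infty$ there is $\tau(s, A) > 0$ such that \eqref{nls} has a solution in $C([-\tau, \tau]; H^{s})$ whenever $\| \phi \|_{H^{s}} \leq A$. The solution is unique in a Fourier restriction space containing the smooth functions, and depends continuously on $\phi$.
\end{theorem}

\begin{remark}
Integrals over $\T$ are normalized so that $\int 1 = 1$. The letters $N$ and $L$ denote powers of two. The projection $P_{\leq L}$ is the sharp cutoff to $|k| \leq L$. For a sequence $f$, we write $f_{\leq a}$ and $f_{> a}$ for its restrictions to $|k| \leq a$ and $|k| > a$.
\end{remark}

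\section{A Morawetz estimate on $\T$}
Fix $\frac{1}{3} < s < 1$. Until the proof of Theorem \ref{main}, $u$ is a smooth solution on a compact interval $I$ with $|I| \leq 1$, and we assume that
\begin{equation}\label{hyp}
\| u(t) \|_{L^{2}} \leq B, \qquad \| m_{L} \hat{u}(t) \|_{\ell^{2}} \leq B L^{1 - s} \qquad \text{for all } t \in I \text{ and all } L \geq N.
\end{equation}
Implicit constants may depend on $s$ and $B$, but not on $N$ or $u$. Call a sequence $f$ \emph{admissible} if $\| f \|_{\ell^{2}} \lesssim 1$ and $\| m_{L} f \|_{\ell^{2}} \lesssim L^{1 - s}$ for all $L \geq N$. Thus $\hat{u}(t)$ is admissible.

\begin{lemma}\label{basic}
If $f$ is admissible and $L \geq N$, then
\begin{equation}\label{adm}
\| f_{> L/45} \|_{\ell^{2}} \lesssim L^{-s}, \qquad \| f_{\leq L} \|_{\ell^{1}} \lesssim K^{1/2} (L/N)^{1/6}.
\end{equation}
Moreover, for $t \in I$ and $L \geq N$,
\begin{equation}\label{tame}
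\| F(u) \|_{L^{2}} \lesssim \| u \|_{L^{\infty}}^{4}, \qquad \| m_{L} \widehat{F(u)} \|_{\ell^{2}} \lesssim L^{1 - s} \| u \|_{L^{\infty}}^{4}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound holds because $m_{L}(k) \geq L/45$ for $|k| > L/45$. The Cauchy--Schwarz inequality with the weight $1 + k^{2}/K^{2}$ gives $\| f_{\leq N} \|_{\ell^{1}} \lesssim K^{1/2}$. A block $L' < |k| \leq 2L'$ with $L' \geq N$ adds at most a constant times $(L')^{1/2 - s} \leq K^{1/2} (L'/N)^{1/6}$. This proves \eqref{adm}.

The first bound in \eqref{tame} is immediate. For the second, Plancherel's theorem gives
\[
\| m_{L} \hat{\phi} \|_{\ell^{2}}^{2} \sim L^{3} \int_{0}^{1/L} \| \phi(\cdot + h) - \phi \|_{L^{2}}^{2} \, dh
\]
for any $\phi$. Apply this to $u$ and $F(u)$, and use $|F(a) - F(b)| \lesssim (|a| + |b|)^{4} |a - b|$.
\end{proof}

\begin{proposition}[Space--time bound]\label{spacetime}
There is $N_{1} = N_{1}(s, B)$ such that, if $N \geq N_{1}$,
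\begin{equation}\label{L4}
\int_{I} \| u(t) \|_{L^{\infty}}^{4} \, dt \leq N.
\end{equation}
\end{proposition}
\begin{proof}
Let $v = P_{\leq N} u$ and $w = u - v$. By \eqref{hyp} and \eqref{adm},
\begin{equation}\label{vw}
\| v \|_{L^{2}} \lesssim 1, \qquad \| v_{x} \|_{L^{2}} + \| v \|_{L^{\infty}}^{2} \lesssim K, \qquad \| w \|_{L^{2}} \lesssim K/N.
\end{equation}
Put $g(t) = (\| v \|_{L^{\infty}} + \| w \|_{L^{\infty}})^{4}$ and $G = \int_{I} g \, dt$, which is finite since $u$ is smooth. We show that $G \leq N$.\medskip

\noindent \textbf{High frequencies:} Divide $I$ into at most $G + 1$ intervals $J = [t_{0}, t_{1}]$ with $\int_{J} g \leq 1$. Let $L \geq N$ and $Q = P_{\leq 2L} - P_{\leq L}$. Use Bernstein's inequality from $L^{6}$ to $L^{\infty}$, Duhamel's formula, and \eqref{str} with $\eta = \frac{1}{12}$. By \eqref{hyp} and \eqref{tame},
\[
\| Q u \|_{L^{4}_{t}(J; L^{\infty})} \lesssim L^{1/4} \Big( \| Q u(t_{0}) \|_{L^{2}} + \int_{J} \| Q F(u) \|_{L^{2}} \, dt \Big) \lesssim L^{1/4 - s} \leq L^{-1/12}.
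\]
Sum over $L$, raise to the fourth power, and sum over $J$ to get
\begin{equation}\label{high}
\int_{I} \| w \|_{L^{\infty}}^{4} \, dt \lesssim N^{-1/3} (G + 1).
\end{equation}

\noindent \textbf{Low frequencies:} We have $i v_{t} + v_{xx} = F(v) + \mathcal{E}$, where
\[
\mathcal{E} = P_{\leq N} \big( F(u) - F(v) \big) - (1 - P_{\leq N}) F(v).
\]
By \eqref{vw},
\begin{equation}\label{err}
\| \mathcal{E} \|_{L^{2}} \lesssim g \| w \|_{L^{2}} + N^{-1} \| \partial_{x} F(v) \|_{L^{2}} \lesssim g K/N.
\end{equation}
The densities $\rho = |v|^{2}$, $p = 2 \im (\bar{v} v_{x})$ and $S = 4 |v_{x}|^{2} - \rho_{xx} + \frac{4}{3} \rho^{3}$ obey the local mass and momentum laws
\begin{equation}\label{local}
\rho_{t} + p_{x} = 2 \im (\bar{v} \mathcal{E}), \qquad p_{t} + S_{x} = 2 \re (\bar{\mathcal{E}} v_{x} - \bar{v} \mathcal{E}_{x}).
\end{equation}
Let $\partial^{-1} h$ be the mean zero primitive of $h - \int h$, so that $\| \partial^{-1} h \|_{L^{\infty}} \lesssim \| h \|_{L^{1}}$. Define
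\[
\psi = \partial^{-1} \rho, \qquad M(t) = \int \psi p \, dx.
\]
Then $|M(t)| \lesssim K$. Differentiate $M$ using \eqref{local}, integrate by parts, and use the identity $4 \rho |v_{x}|^{2} = \rho_{x}^{2} + p^{2}$. This gives
\begin{equation}\label{mor}
\begin{aligned}
M'(t) &= - \int p^{2} + \Big( \int p \Big)^{2} + \int \rho S - \int \rho \int S + \mathcal{R} \\
&= \int \Big( 2 \rho_{x}^{2} + \frac{4}{3} \rho^{4} \Big) + \Big( \int p \Big)^{2} - \int \rho \int S + \mathcal{R},
\end{aligned}
\end{equation}
where
\[
\mathcal{R} = 2 \int p \, \partial^{-1} \im (\bar{v} \mathcal{E}) + 2 \re \int (2 \psi \bar{v}_{x} + \psi_{x} \bar{v}) \mathcal{E}.
\]
By \eqref{vw}, $\int \rho \int S \lesssim K^{2}$. Also $\| \psi \|_{L^{\infty}} \lesssim 1$ and $\| p \|_{L^{1}} + \| \psi_{x} \|_{L^{\infty}} \lesssim K$, so \eqref{err} gives
\[
|\mathcal{R}| \lesssim K \| \mathcal{E} \|_{L^{2}} \lesssim g K^{2}/N.
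\]
Integrating \eqref{mor} over $I$, we obtain $\int_{I} \| \rho_{x} \|_{L^{2}}^{2} \, dt \lesssim K^{2} (1 + G/N)$. Since $(\rho^{3/2})_{x} = \frac{3}{2} \rho^{1/2} \rho_{x}$ and $\int \rho \lesssim 1$, we have $\| v \|_{L^{\infty}}^{6} = \| \rho \|_{L^{\infty}}^{3} \lesssim 1 + \| \rho_{x} \|_{L^{2}}^{2}$. H\"older's inequality in time and $K \leq N^{2/3}$ now yield
\begin{equation}\label{low}
\int_{I} \| v \|_{L^{\infty}}^{4} \, dt \lesssim K^{4/3} (1 + G/N)^{2/3} \leq N^{-1/9} (N + G).
\end{equation}

Adding \eqref{high} and \eqref{low} gives $G \lesssim N^{-1/9} (N + G)$. Hence $G \leq N$ for large $N$.
\end{proof}

Call an interval $J \subset I$ \emph{short} if $\int_{J} (N + \| u \|_{L^{\infty}}^{4}) \, dt \leq 1$. In particular $|J| \leq 1/N$. By Proposition \ref{spacetime}, if $N \geq N_{1}$, every subinterval of $I$ can be divided into at most $2N$ short intervals.

\section{Multilinear estimates on short intervals}
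For $n \in \{ 6, 10 \}$ and signs $\iota_{1}, \dots, \iota_{n}$, half of them positive, let
\[
\Gamma_{n} = \Big\{ k \in \Z^{n} : \sum_{j} \iota_{j} k_{j} = 0 \Big\}, \qquad \Omega = \sum_{j} \iota_{j} k_{j}^{2}.
\]
Write $z^{+} = z$ and $z^{-} = \bar{z}$. For a symbol $\mu$ of at most polynomial growth, and with the alternating signs $\iota_{j} = (-1)^{j + 1}$, set
\[
\Lambda_{n}(\mu) = \sum_{\Gamma_{n}} \mu(k) \prod_{j = 1}^{n} \hat{u}(t, k_{j})^{\iota_{j}}.
\]
The first lemma turns time integrals of these forms into sums of nonnegative terms, so no smoothness of $\mu$ is needed. Measuring the variation of each Fourier mode separately is an idea taken from the $Y^{s}$ spaces of \cite{HTT11}. Here total variation is enough.

\begin{lemma}\label{bv}
For every short interval $J$ there is an admissible $f \geq 0$ such that
\begin{equation}\label{bvest}
\Big| \int_{J} \Lambda_{n}(\mu) \, dt \Big| \lesssim \sum_{\Gamma_{n}} \frac{|\mu(k)|}{N + |\Omega|} \prod_{j = 1}^{n} f(k_{j}).
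\end{equation}
\end{lemma}
\begin{proof}
Let $t_{0}$ be the left endpoint of $J$, and put
\[
f(k) = |\hat{u}(t_{0}, k)| + \int_{J} |\widehat{F(u)}(t, k)| \, dt.
\]
This is admissible by \eqref{hyp}, \eqref{tame} and Minkowski's inequality. The function $c_{k}(t) = e^{i k^{2} t} \hat{u}(t, k)$ satisfies $|c_{k}'| = |\widehat{F(u)}(t, k)|$, so its supremum and total variation on $J$ are at most $f(k)$. Therefore
\[
\prod_{j} \hat{u}(t, k_{j})^{\iota_{j}} = e^{-it \Omega} b(t), \qquad \sup_{J} |b| + \int_{J} |b'| \, dt \lesssim \prod_{j} f(k_{j}).
\]
Estimate $\int_{J} e^{-it \Omega} b(t) \, dt$ using $|J| \leq 1/N$ if $|\Omega| \leq N$, and by integrating by parts if $|\Omega| > N$.
\end{proof}

To estimate the sums in \eqref{bvest} we measure the separation of the first four frequencies by
\begin{equation}\label{D}
D = \min \Big( N, \ \min_{1 \leq a < b < c \leq 4} \operatorname{diam} \{ k_{a}, k_{b}, k_{c} \} \Big).
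\end{equation}
The second bound below is a weighted form of the periodic bilinear estimate of \cite{DPST07}.

\begin{lemma}\label{count}
Let $L \geq N$ and $\eta > 0$, and let $a_{1}, \dots, a_{n} \geq 0$ be sequences supported in $[-L, L]$. For any arrangement of the signs,
\begin{align}
\sum_{\Gamma_{n}} \frac{1}{N + |\Omega|} \prod_{j} a_{j}(k_{j}) &\lesssim_{\eta} L^{\eta} \prod_{j \leq 6} \| a_{j} \|_{\ell^{2}} \prod_{j > 6} \| a_{j} \|_{\ell^{1}}, \label{six} \\
\sum_{\Gamma_{n}} \frac{D}{N + |\Omega|} \prod_{j} a_{j}(k_{j}) &\lesssim_{\eta} L^{\eta} \prod_{j \leq 4} \| a_{j} \|_{\ell^{2}} \prod_{j > 4} \| a_{j} \|_{\ell^{1}}. \label{four}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{six}, fix the $k_{j}$ with $j > 6$ and the value of $\Omega$. The sum of $\prod_{j \leq 6} a_{j}(k_{j})$ over the remaining variables is a space--time Fourier coefficient of $\prod_{j \leq 6} U_{j}^{\iota_{j}}$, where $U_{j} = \sum_{k} a_{j}(k) e^{i(kx - k^{2} t)}$. By H\"older's inequality and \eqref{str}, it is $\lesssim L^{\eta/2} \prod_{j \leq 6} \| a_{j} \|_{\ell^{2}}$. Summing $(N + |\Omega|)^{-1}$ over the integers $|\Omega| \leq n L^{2}$ costs a factor $\log L$.

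For \eqref{four}, put $d_{ab} = \min(|k_{a} - k_{b}|, N)$. List $k_{1}, \dots, k_{4}$ in increasing order, and pair the first with the third and the second with the fourth. Both distances are at least $D$. So $D \leq (d_{ab} d_{ce})^{1/2}$ for one of the three pairings, and by symmetry it suffices to treat the weight $(d_{12} d_{34})^{1/2}$.

Fix the $k_{j}$ with $j > 4$, and restrict $\Omega$ to a window $[lN, (l + 1)N)$ with $l \in \Z$. We claim that for fixed $k_{1}, k_{2}$,
\begin{equation}\label{pairs}
\sum_{k_{3}, k_{4}} d_{34} \lesssim N.
\end{equation}
Here $h = \iota_{3} k_{3} + \iota_{4} k_{4}$ is fixed, and $\iota_{3} k_{3}^{2} + \iota_{4} k_{4}^{2}$ lies in an interval of length $N$. If $\iota_{3} = -\iota_{4}$, then $d_{34} = \min(|h|, N)$, and for $h \neq 0$ there are at most $1 + N/|h|$ values of $k_{3} + k_{4}$. This gives \eqref{pairs}. If $\iota_{3} = \iota_{4}$, let $d = |k_{3} - k_{4}|$. Then $d^{2} = 2(k_{3}^{2} + k_{4}^{2}) - h^{2}$ lies in an interval of length $2N$, and each $d$ comes from at most two pairs. The smallest possible $d$ has $\min(d, N) \leq N$. The others satisfy $d \leq d^{2} - (d - 1)^{2}$, so their sum is at most $2N$. This proves \eqref{pairs}.

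By the Cauchy--Schwarz inequality, \eqref{pairs}, and the same bound with the pairs exchanged,
\[
\sum_{k_{1}, \dots, k_{4}} (d_{12} d_{34})^{1/2} a_{1} a_{2} a_{3} a_{4} \leq \Big( \sum d_{34} \, a_{1}^{2} a_{2}^{2} \Big)^{1/2} \Big( \sum d_{12} \, a_{3}^{2} a_{4}^{2} \Big)^{1/2} \lesssim N \prod_{j \leq 4} \| a_{j} \|_{\ell^{2}}.
\]
On the window, $N + |\Omega| \gtrsim N(1 + |l|)$. Summing over $|l| \lesssim L^{2}$ again costs a factor $\log L$.
\end{proof}

\section{The modified energy}
Write $m_{j} = m_{N}(k_{j})$, and on $\Gamma_{6}$ define
\[
\Omega_{N} = \sum_{j} \iota_{j} m_{j}^{2}, \qquad \Phi = \Omega_{N} - \Omega.
\]
The equation reads $\partial_{t} \hat{u} = -i k^{2} \hat{u} - i \widehat{F(u)}$. After symmetrizing, it gives $\frac{d}{dt} \| m_{N} \hat{u} \|_{\ell^{2}}^{2} = \frac{i}{3} \Lambda_{6}(\Omega_{N})$. Also $\frac{d}{dt} \| u \|_{L^{6}}^{6} = -i \Lambda_{6}(\Omega)$, because the nonlinear term does not contribute to $\partial_{t} |u|^{2}$. Thus
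\begin{equation}\label{dH}
\frac{d}{dt} H_{N}(u(t)) = \frac{i}{3} \Lambda_{6}(\Phi).
\end{equation}
The symbol $\Phi$ vanishes when all $|k_{j}| \leq N$. Everything else that we need to know about it is in the next inequality.

\begin{lemma}\label{symbol}
There is an absolute constant $C_{0}$ such that, for any arrangement of the signs and any $k \in \Gamma_{6}$ with $|k_{1}| \geq \dots \geq |k_{6}|$,
\begin{equation}\label{sym}
|\Phi| \leq C_{0} \Big( |\Omega| + \frac{m_{3} m_{4} (D + m_{5})}{N} \Big).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $|k_{1}| > N$, and it suffices to bound $|\Omega_{N}|$. Note that $|\Omega_{N}| \leq 3N^{2}$ and $|k_{2}| \geq |k_{1}|/5$. Put $r = D + m_{5}$, and let $c > 0$ be a small absolute constant.\medskip

\noindent \textbf{Case 1, $r \geq cN$:} It is enough to prove
\begin{equation}\label{two}
|\Omega_{N}| \lesssim |\Omega| + m_{3}^{2} \qquad \text{and} \qquad m_{3}^{2} \lesssim |\Omega| + m_{3} m_{4}.
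\end{equation}
The first bound is trivial if $|k_{3}| \geq N$. Otherwise $m_{3} = |k_{3}|$, and since $x \mapsto \min(x, N^{2})$ is a contraction of $[0, \infty)$ fixing $0$,
\[
|\Omega_{N}| \leq |\iota_{1} k_{1}^{2} + \iota_{2} k_{2}^{2}| + 4 m_{3}^{2} \leq |\Omega| + 8 m_{3}^{2}.
\]

The second bound is trivial if $|k_{4}| \geq |k_{3}|/100$, so suppose the opposite. We show that $|\Omega| \gtrsim k_{3}^{2}$. If $\iota_{1} = \iota_{2} = \iota_{3}$, then $|\Omega| \geq 3 k_{3}^{2} - 3 k_{4}^{2}$. If not, call the three largest frequencies $x, x', y$, where $x$ and $x'$ carry the same sign $\iota_{j}$. Then $|y - x - x'| \leq 3 |k_{4}|$, and so
\[
|\Omega| \geq |x^{2} + (x')^{2} - y^{2}| - 3 k_{4}^{2} \geq 2 |x x'| - 24 |k_{1} k_{4}| \geq \Big( \frac{2}{5} - \frac{24}{100} \Big) |k_{1} k_{3}| \gtrsim k_{3}^{2}.
\]

\noindent \textbf{Case 2, $r < cN$:} Now $|k_{5}|, |k_{6}| \leq r$, and three of $k_{1}, \dots, k_{4}$ lie within $r$ of some number $\xi$. Let $\nu$ be the sum of their signs $\iota_{j}$. Reversing all signs if necessary, we have $\nu \in \{ 1, 3 \}$. Let $\iota$ be the sign attached to the fourth frequency. By the definition of $\Gamma_{6}$, that frequency equals $-\iota \nu \xi + O(r)$. Since $|k_{1}| > N$ and $c$ is small, it follows that $|\xi| \geq N/4$, and
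\[
\Omega = \nu (1 + \iota \nu) \xi^{2} + O(r |\xi|).
\]
If $(\nu, \iota) \neq (1, -1)$, this gives $|\Omega| \gtrsim N^{2} \gtrsim |\Omega_{N}|$. If $(\nu, \iota) = (1, -1)$, then $k_{1}, \dots, k_{4}$ all equal $\xi + O(r)$, and two of them carry each sign. Hence $m_{3}, m_{4} \sim N$. Since $m_{N}^{2}$ has Lipschitz constant $2N$, we get $|\Omega_{N}| \lesssim N r \sim m_{3} m_{4} r / N$.
\end{proof}

Define
\[
\theta = \begin{cases} \Phi / \Omega & \text{if } 0 < |\Phi| \leq 2 C_{0} |\Omega|, \\ 0 & \text{otherwise}, \end{cases} \qquad \qquad R = \Phi - \theta \Omega.
\]
Then $|\theta| \leq 2 C_{0}$. Where $R \neq 0$ we have $R = \Phi$ and $C_{0} |\Omega| < |\Phi|/2$. So Lemma \ref{symbol} shows that, with the frequencies ordered by size,
\begin{equation}\label{R}
|R| \lesssim N^{-1} m_{3} m_{4} (D + m_{5}).
\end{equation}
Differentiating $\Lambda_{6}(\theta)$ and using \eqref{dH},
\begin{equation}\label{mod}
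\frac{d}{dt} \big( 3 H_{N} + \Lambda_{6}(\theta) \big) = i \Lambda_{6}(R) + \Lambda_{10}(\tilde{\theta}).
\end{equation}
The last term comes from replacing one factor $\hat{u}$ by $-i \widehat{F(u)}$. Its symbol $\tilde{\theta}$ is a sum of six terms $\pm i \theta$, in each of which one argument is a signed sum of five frequencies. Hence $|\tilde{\theta}| \lesssim 1$, and all three symbols $\theta$, $R$, $\tilde{\theta}$ vanish unless some frequency exceeds $N/5$ in absolute value.

\begin{proposition}[Almost conservation]\label{almost}
Let $\delta = \frac{3s - 1}{2}$. If \eqref{hyp} holds and $N \geq N_{1}(s, B)$, then for $t_{0}, t_{1} \in I$,
\begin{equation}\label{inc}
|H_{N}(u(t_{1})) - H_{N}(u(t_{0}))| \lesssim N^{2 - 2s - \delta}.
\end{equation}
\end{proposition}
\begin{proof}
We bound each of the three forms in \eqref{mod} by a sum of nonnegative terms involving $\prod_{j} f(k_{j})$, with $f$ admissible. After relabeling, which only rearranges the signs, we may restrict each sum to $|k_{1}| \geq \dots \geq |k_{n}|$.

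Group the terms according to the smallest dyadic $L \geq \max(N, |k_{1}|)$, and write $\lambda = L/N$. All frequencies are then in $[-L, L]$, while $|k_{1}| > L/5$ and $|k_{2}| \geq |k_{1}|/9 > L/45$. By Lemma \ref{basic}, the first two factors have $\ell^{2}$ norm $\lesssim L^{-s}$, and every factor has $\ell^{1}$ norm $\lesssim K^{1/2} \lambda^{1/6}$. Recall also that $\| f \|_{\ell^{2}} \lesssim 1$ and $\| m_{N} f \|_{\ell^{2}} \lesssim K$.\medskip

\noindent \textbf{The correction term:} Take $f = |\hat{u}(t)|$, and put two factors in $\ell^{2}$ and four in $\ell^{1}$. Since $2s > \frac{2}{3}$,
\begin{equation}\label{bdry}
|\Lambda_{6}(\theta)| \lesssim \sum_{L \geq N} L^{-2s} K^{2} \lambda^{2/3} \lesssim K^{2} N^{-2s} \leq K^{2} N^{-\delta}.
\end{equation}

\noindent \textbf{The $6$--linear term:} Let $J$ be a short interval, and use Lemma \ref{bv} and \eqref{R}. Apply \eqref{four} to the part containing $D$ and \eqref{six} to the part containing $m_{5}$, both with $\eta = \delta$. This gives
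\begin{equation}\label{R6}
\Big| \int_{J} \Lambda_{6}(R) \, dt \Big| \lesssim \frac{1}{N} \sum_{L \geq N} L^{\delta - 2s} \big( K^{2} \cdot K \lambda^{1/3} + K^{3} \big).
\end{equation}

\noindent \textbf{The $10$--linear term:} Either $m_{3} \geq N/90$, or $|k_{3}| < N/90$. In the second case $D \geq N/90$, because $|k_{2}| > N/45$ and any three of $k_{1}, \dots, k_{4}$ include one of $k_{1}, k_{2}$ and one of $k_{3}, k_{4}$. Therefore
\[
|\tilde{\theta}| \lesssim N^{-1} \big( D \, 1_{|k_{3}| \leq N} + m_{3} \big).
\]
Use Lemma \ref{bv} again. Apply \eqref{four} to the first part, where the six $\ell^{1}$ factors are supported in $[-N, N]$, and \eqref{six} to the second. This gives
\begin{equation}\label{R10}
\Big| \int_{J} \Lambda_{10}(\tilde{\theta}) \, dt \Big| \lesssim \frac{1}{N} \sum_{L \geq N} L^{\delta - 2s} \big( K^{3} + K \cdot K^{2} \lambda^{2/3} \big).
\end{equation}

Since $\delta - 2s + \frac{2}{3} = \frac{1 - 3s}{6} < 0$, both sums converge geometrically, and \eqref{R6} and \eqref{R10} are $\lesssim K^{3} N^{\delta - 2s - 1}$. By Proposition \ref{spacetime}, at most $2N$ short intervals are needed to go from $t_{0}$ to $t_{1}$. Their total contribution to the integral of \eqref{mod} is
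\[
\lesssim K^{3} N^{\delta - 2s} = K^{2} N^{1 - 3s + \delta} = K^{2} N^{-\delta}.
\]
Together with \eqref{bdry} at $t_{0}$ and $t_{1}$, this proves \eqref{inc}.
\end{proof}

It remains to recover the $H^{s}$ norm. We do so by summing a family of almost conserved quantities over the frequency parameter, as is done for exactly conserved ones in \cite{KVZ18}.

\begin{proof}[Proof of Theorem \ref{main}]
The case $s \geq 1$ was recalled in the introduction, so let $\frac{1}{3} < s < 1$. Suppose first that $\phi$ is smooth, with $\| \phi \|_{H^{s}} \leq A$, and let $u$ be the smooth global solution. Fix an integer $T \geq 1$. For a dyadic $N_{0}$ to be chosen, put
\[
X(t) = \sum_{N \geq N_{0}} N^{2s - 2} H_{N}(u(t)).
\]
The series converges uniformly because $H_{N}(u(t)) \leq E(\phi)$, so $X$ is continuous. We have $\sum_{N} N^{2s - 2} m_{N}(k)^{2} \lesssim |k|^{2s}$ and $H^{1/3} \subset L^{6}$. Hence $X(0) \leq X_{0}$ for some $X_{0}$ depending only on $s$ and $A$. Set $B = A + (X_{0} + 1)^{1/2}$, and require $N_{0} \geq N_{1}(s, B)$.

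Suppose that $X \leq X_{0} + 1$ on $[0, t]$ for some $t \leq T$. By conservation of mass, the bounds in \eqref{hyp} hold on $[0, t]$ for every $N \geq N_{0}$. Apply Proposition \ref{almost} on at most $T$ intervals of length at most one, and sum over $N$. The result is
\[
X(t) \leq X_{0} + C(s, A) \, T N_{0}^{-\delta}.
\]
Choose $N_{0} \sim_{s, A} T^{1/\delta}$ so that the last term is at most $\frac{1}{2}$. By continuity, $X \leq X_{0} + 1$ on all of $[0, T]$.

For $N \leq |k| < 2N$ we have $N^{2s - 2} m_{N}(k)^{2} \sim |k|^{2s}$, so $\| u(t) \|_{H^{s}}^{2} \lesssim N_{0}^{2s} A^{2} + X(t)$. Using also the symmetry $u(t) \mapsto \bar{u}(-t)$, we conclude that
\begin{equation}\label{growth}
\sup_{|t| \leq T} \| u(t) \|_{H^{s}} \leq C(s, A) \, T^{\frac{2s}{3s - 1}}.
\end{equation}

Now take any $\phi \in H^{s}$ with norm at most $A$. The solutions with data $P_{\leq L} \phi$ all satisfy \eqref{growth}. Let $\tau$ be the time that Theorem \ref{bourgain}(b) assigns to the right side of \eqref{growth}. As $L \to \infty$, these solutions converge in $C([-\tau, \tau]; H^{s})$ to the solution with data $\phi$, which therefore obeys the same bound as long as $|t| \leq T$. Repeating this finitely many times with the same $\tau$ extends the solution to $[-T, T]$. Uniqueness and continuous dependence carry over from the local theory. Since $T$ is arbitrary, the theorem follows, along with the bound \eqref{growth} for all data in $H^{s}$.
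\end{proof}

\end{document}
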